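\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{cor}[theo]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theo]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\PP}{\mathbb P}
\newcommand{\Gm}{\mathbb G_m}
\newcommand{\cO}{\mathcal O}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\Spec}{\operatorname{Spec}}

\title{Kodaira dimensions of varieties with integral Chow motives of Lefschetz type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
For all $n\geqslant 3$ and $0\leqslant\kappa\leqslant n-1$, we construct a smooth projective complex variety of dimension $n$ and Kodaira dimension $\kappa$ whose integral Chow motive is of Lefschetz type. In particular, a threefold with such a motive need not be uniruled, and this happens already for Picard number $19$.
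\end{abstract}

\section{Introduction}

An integral Chow motive is of Lefschetz type if it is a finite direct sum of powers of the Lefschetz motive. A smooth projective complex variety with such a motive resembles a cellular variety. Its integral cohomology is torsion-free and algebraic, and its Chow groups do not change under field extensions. One would like to know what this condition says about the birational geometry of the variety.

For curves and surfaces, the possible Kodaira dimensions are known. The only curve with a motive of Lefschetz type is $\PP^1$. Apart from rational surfaces, there are Dolgachev surfaces with pairwise coprime multiplicities, of Kodaira dimension one, and the Barlow surface, of Kodaira dimension two. This follows from the computation of zero-cycles in~\cite{BKL} and~\cite{Bar} together with the integral refinements in~\cite{ACP} and~\cite{Sos}. Kodaira dimension zero does not occur for surfaces.

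Products of these surfaces give non-uniruled examples in all even dimensions. To reach an odd dimension in this way, one has to add a factor $\PP^1$, and the result is uniruled. In dimension three there is also a real obstruction: by Miyaoka's inequality~\cite{Miy}, a smooth threefold with nef canonical class has $\chi(\cO)\leqslant 0$, so its motive is never of Lefschetz type. This leads to the following problem.

\medskip

\begin{itemize}
\item[]
{\it {\sc Question.} Which Kodaira dimensions occur for smooth projective complex varieties of a given dimension with integral Chow motives of Lefschetz type? In particular, is every such threefold uniruled?}
\end{itemize}

\medskip

Our main result, Theorem~\ref{thm:main}, says that in each dimension $n\geqslant 3$ all the values $0,\ldots,n-1$ occur. Thus the answer for threefolds is negative. This answers Question except in one case, which we leave open: varieties of general type of odd dimension at least three, see Corollary~\ref{cor:list}. We know of no earlier examples that are non-uniruled of odd dimension, or that have positive dimension and Kodaira dimension zero.

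\medskip

Question is related to exceptional collections. Lin, Zhang, and Zhang conjecture that a variety with a full exceptional collection is rationally connected, see~\cite[Conj.\,1.10]{LZZ}. Using the minimal model program and singular Riemann--Roch, they prove that a threefold with a full exceptional collection is uniruled if its Picard number is at most $16$, see~\cite[Prop.\,B.5]{LZZ}. By a result of Gorchinskiy and Orlov~\cite[Prop.\,4.2]{GO}, the $K$-motives of our varieties are direct sums of the unit object, as are those of varieties with full exceptional collections. One of our non-uniruled threefolds has Picard number $19$. Hence an argument that uses only this property of the $K$-motive cannot raise the bound $16$ beyond $18$. We do not decide whether our varieties have full exceptional collections, so the conjecture itself is not settled here.

\medskip

Our varieties are built from isotrivial genus one fibrations whose multiple fibres have pairwise coprime multiplicities, as in Dolgachev's construction~\cite{Dol}. We compare their Chow groups with those of isogenous fibrations. For zero-cycles on surfaces, this method is due to Bloch, Kas, and Lieberman~\cite{BKL}. To keep integral coefficients, we use several isogenies whose degrees have no common divisor. The step that raises the dimension is the Borcea--Voisin construction in the inductive form of Cynk and Hulek~\cite{CH}.

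\section{Statement of the main result}

Varieties are over $\C$ unless we name another field. Chow groups and Chow motives have integral coefficients. We write $CH(V)$ for the direct sum of all Chow groups of $V$ and $\kappa(V)$ for the Kodaira dimension. We say that a smooth projective variety is {\it of Lefschetz type} if its Chow motive is.

\begin{theo}\label{thm:main}
Let $n\geqslant 3$ and $0\leqslant\kappa\leqslant n-1$. Then there is a smooth projective complex variety $X$ of Lefschetz type with $\dim X=n$ and $\kappa(X)=\kappa$. For $n=3$ and $\kappa=2$, one can choose $X$ of Picard number $19$.
\end{theo}

\begin{cor}\label{cor:list}
Let $n\geqslant 2$ and $0\leqslant \kappa\leqslant n$. If $n$ is odd, assume that $\kappa\ne n$. Then a smooth projective complex variety of Lefschetz type of dimension $n$ and Kodaira dimension $\kappa$ exists if and only if $(n,\kappa)\ne(2,0)$.
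\end{cor}
\begin{proof}
A surface of Lefschetz type has $p_g=q=0$ and a torsion-free Picard group. A surface with $p_g=q=0$ and $\kappa=0$ is birational to an Enriques surface, so its Picard group has torsion. This excludes the pair $(2,0)$. Dolgachev surfaces give the pair $(2,1)$, and powers of the Barlow surface give the pairs $(n,n)$ with $n$ even. Theorem~\ref{thm:main} gives the rest.
\end{proof}

In Section~\ref{sec:constr} we construct a series of varieties and find their Kodaira dimensions. In Section~\ref{sec:chow} we show that they are of Lefschetz type. This covers all threefolds in the theorem. The remaining cases are treated in Section~\ref{sec:raise}.

\section{Quotients of genus one fibrations}\label{sec:constr}

Fix $d\in\{2,3,4,6\}$ and let $\mu$ be the group of $d$-th roots of unity. Let $E$ be an elliptic curve on which $\mu$ acts by group automorphisms, with $\zeta^*dz=\zeta\,dz$ for a translation invariant form $dz$.

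\medskip

Let $M$ be a finite set of pairwise coprime integers greater than one and let $N_M$ be their product. For each $m\in M$, choose a point $\tau_m\in E$ of order $m$ and a number $t_m\in\C^*$, the numbers $t_m$ being distinct. The fundamental group of $\C^*\smallsetminus\{t_m\}_{m\in M}$ is free on loops around $0$ and around the points $t_m$. Send the first loop to a generator of $\mu$ and the other loops to the points $\tau_m$. This defines a Galois covering
$$
C_M\longrightarrow \PP^1
$$
with group $E[N_M]\rtimes\mu$, where $C_M$ is a smooth projective curve, possibly disconnected.

The monodromy at $\infty$ projects to a generator of $\mu$, and every such element of $E[N_M]\rtimes\mu$ has order $d$. The quotient $C_M/E[N_M]$ is a projective line. We choose a coordinate $a$ on it with $\zeta^*a=\zeta a$ for $\zeta\in\mu$. After inverting all $t_m$ if necessary, the covering $C_M\to\PP^1_a$ has ramification index $m$ over the $d$ points $a^d=t_m$. It is unramified elsewhere, in particular over $0$ and $\infty$.

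\medskip

Now let $n\geqslant 2$. Take disjoint non-empty sets $M_1,\ldots,M_{n-1}$ as above such that the elements of their union are pairwise coprime. We call these elements {\it multiplicities} and denote their product by $N$. Put
$$
C_l:=C_{M_l}\,,\qquad \alpha_l:=\sum_{m\in M_l}\Big(1-\frac1m\Big)\,.
$$
The group $E[N]=\prod_l E[N_{M_l}]$ acts on $E$ by translations and on $C_l$ through its $l$-th factor. The diagonal action on the product is free, so
$$
Y:=(E\times C_1\times\ldots\times C_{n-1})/E[N]
$$
is a smooth projective variety of dimension $n$. The natural morphism
$$
f=(a_1,\ldots,a_{n-1})\;:\;Y\longrightarrow(\PP^1)^{n-1}
$$
has connected fibres. The group $E\rtimes\mu$ acts on $Y$, where $E$ acts by translations on the first factor and $\mu$ acts on all factors. Since translations act trivially on the cohomology of $E$, we have a $\mu$-equivariant isomorphism
\begin{equation}\label{eq:cohom}
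H^*(Y,\Q)\simeq H^*\big(E\times(\PP^1)^{n-1},\Q\big)\,.
\end{equation}

We call the fibres of $f$ over $\{0,\infty\}^{n-1}$ the {\it corner fibres}. They are torsors under $E$. The group $\mu$ acts freely outside them. On a corner fibre, an element $\zeta\ne1$ acts by an affine map with linear part $\zeta$, so its fixed locus there is finite and non-empty. Thus $Y/\mu$ has isolated cyclic quotient singularities.

Near a fixed point, we use a linear coordinate $z$ on $E$ and the functions $a_l$ or $a_l^{-1}$ as local analytic coordinates. The stabilizer acts diagonally in these coordinates. Resolve each singularity torically by blowing up a monomial ideal supported at the singular point. We obtain a smooth projective variety
$$
X=X(d;M_1,\ldots,M_{n-1})\longrightarrow Y/\mu\,,
$$
whose exceptional locus is a finite disjoint union of tori.

\medskip

We will use the standard toric criterion for the extension of pluricanonical forms, see~\cite{Reid} and~\cite{Tai}. Let a finite cyclic group act diagonally on $\C^n$ and freely outside the origin. An invariant holomorphic germ $h\,(dx_1\wedge\ldots\wedge dx_n)^{\otimes k}$ gives a regular form on a resolution of the quotient if and only if
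\begin{equation}\label{eq:RT}
\sum_{j=1}^n r_j(u_j+k)\geqslant k
\end{equation}
for every monomial $x^u$ that occurs in $h$ and every non-trivial element of the group, written as ${\rm diag}(e^{2\pi ir_1},\ldots,e^{2\pi ir_n})$ with $0<r_j<1$.

\begin{prop}\label{prop:pluri}
Let $k>0$ be divisible by $dN$. Then $h^0(X,kK_X)$ is the number of $u\in\Z^{n-1}$ such that
$$
0\leqslant u_l\leqslant k(d\alpha_l-2)\ \text{ for all } l\,,\qquad |u|\geqslant k(d-n)\,,\qquad |u|\equiv 0 \pmod d\,,
$$
where $|u|:=u_1+\ldots+u_{n-1}$.
\end{prop}
\begin{proof}
Put $P_l(a):=\prod_{m\in M_l}(a^d-t_m)^{k(1-1/m)}$. This polynomial has degree $kd\alpha_l$. The $E[N_{M_l}]$-invariant $k$-canonical forms on $C_l$ are the rational forms on $\PP^1$ with poles bounded by the zeros of $P_l$. Hence $H^0(Y,kK_Y)$ has the basis
$$
\omega_u=\frac{a_1^{u_1}\cdots a_{n-1}^{u_{n-1}}}{P_1(a_1)\cdots P_{n-1}(a_{n-1})}\,(dz\wedge da_1\wedge\ldots\wedge da_{n-1})^{\otimes k}\,,\qquad 0\leqslant u_l\leqslant k(d\alpha_l-2)\,.
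$$
We have $\zeta^*\omega_u=\zeta^{|u|}\omega_u$. So the $\mu$-invariant forms are spanned by the $\omega_u$ with $|u|$ divisible by $d$.

It remains to impose~\eqref{eq:RT} at the fixed points. If some $a_l$ equals $\infty$ at a fixed point of $\zeta$, then both $\zeta$ and $\zeta^{-1}$ occur among the eigenvalues. In this case $\sum r_j\geqslant 1$ and~\eqref{eq:RT} holds automatically.

At a fixed point of $\zeta=e^{2\pi ir}$ in $f^{-1}(0,\ldots,0)$, all $r_j$ are equal to $r$. The vanishing order of $\sum c_u\omega_u$ at this point is the least $|u|$ with $c_u\ne0$. Therefore~\eqref{eq:RT} says that $|u|\geqslant k(1/r-n)$ whenever $c_u\neq 0$. The strongest of these conditions is the one with $r=1/d$. It does occur, because $e^{2\pi i/d}$ has a fixed point in this fibre.
\end{proof}

\begin{cor}\label{cor:kappa}
The following statements hold:
\begin{itemize}
\item[(i)] for all $d$ and $m$, the surface $X(d;\{m\})$ is rational;
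\item[(ii)] the threefold $X(6;\{2\},\{3\})$ has Kodaira dimension zero;
\item[(iii)] if $n\geqslant 3$ and $p_2,\ldots,p_{n-1}$ are distinct primes greater than three, then $X(3;\{3\},\{p_2\},\ldots,\{p_{n-1}\})$ has Kodaira dimension $n-2$;
\item[(iv)] if every $M_l$ has at least two elements, then $X(2;M_1,\ldots,M_{n-1})$ has Kodaira dimension $n-1$.
\end{itemize}
\end{cor}
\begin{proof}
$(i)$ Since $\alpha_1<1$, the conditions $k(d-2)\leqslant u_1\leqslant k(d\alpha_1-2)$ are incompatible. Hence all plurigenera vanish. By~\eqref{eq:cohom}, we have $H^1(Y,\Q)^{\mu}=0$, so the irregularity vanishes too. Now apply Castelnuovo's criterion.

$(ii)$ The inequalities are $0\leqslant u_1\leqslant k$, $0\leqslant u_2\leqslant 2k$, and $u_1+u_2\geqslant 3k$. Their only solution is $(k,2k)$, and it satisfies the congruence.

$(iii)$, $(iv)$ Here $d\leqslant n$, so the lower bound on $|u|$ is vacuous. In $(iii)$ we have $d\alpha_1-2=0$ and $d\alpha_l-2>0$ for $l\geqslant 2$. In $(iv)$ we have $\alpha_l\geqslant 7/6$, so $d\alpha_l-2>0$ for all $l$. The number of solutions therefore grows as $k^{n-2}$ and as $k^{n-1}$, respectively.
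\end{proof}

\section{Chow groups under field extensions}\label{sec:chow}

In this section we prove that all varieties $X(d;M_1,\ldots,M_{n-1})$ are of Lefschetz type. The plan is as follows. By a theorem of Totaro, it is enough to show that no new cycle classes appear after a field extension. For each multiplicity $m$, we divide $Y$ by translations of order dividing $N/m$. This removes all the other multiplicities, and the resulting fibration is built from a rational surface. We deduce that every new class is killed by a power of $N/m$. Since the numbers $N/m$ have no common divisor, there are no new classes.

\medskip

In view of Section~\ref{sec:raise}, we state the auxiliary results over an arbitrary field $K\supset\C$. For a scheme $V$ of finite type over $K$ and an extension $K\subset L$, put
$$
Q_L(V):={\rm Coker}\big(CH(V)\to CH(V_L)\big)\,.
$$
We say that $V$ has {\it constant Chow groups} if $Q_L(V)=0$ for all $L$. The following is the case of integral coefficients in~\cite[Theor.\,4.1]{Tot}.

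\begin{prop}\label{prop:totaro}
A smooth projective variety over $K$ is of Lefschetz type if and only if it has constant Chow groups.
\end{prop}

\begin{lemma}\label{lem:formal}
Let $V$ be a scheme of finite type over $K$.
\begin{itemize}
\item[(i)] Constancy of Chow groups passes from $V$ to its open subschemes and to projectivizations of vector bundles on $V$. If a closed subscheme and its complement have constant Chow groups, then so does $V$.
\item[(ii)] A $\Gm$-torsor over $V$ has constant Chow groups if and only if $V$ does.
\item[(iii)] Suppose that $V$ is a smooth projective geometrically rational surface, that $V(K)\ne\varnothing$, and that the Galois action on $\Pic(V_{\bar K})$ is trivial. Then $V$ has constant Chow groups.
\end{itemize}
\end{lemma}
\begin{proof}
Part $(i)$ follows from the localization sequence and the projective bundle formula.

For $(ii)$, let $V'$ be the torsor associated with a line bundle $\lambda$. Then $CH(V')=CH(V)/c_1(\lambda)CH(V)$, and the same holds over $L$. Hence $Q_L(V')=Q_L(V)/c_1(\lambda)Q_L(V)$. It remains to note that $c_1(\lambda)$ is nilpotent.

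In $(iii)$, we have $\Pic(V)=\Pic(V_{\bar K})$. So every $(-1)$-curve is defined over $K$, and $V$ is obtained from $\PP^2_K$ or from a Hirzebruch surface over $K$ by successively blowing up $K$-points. We conclude by the blow-up formula.
\end{proof}

The next lemma compares a fibration with its quotient by translations.

\begin{lemma}\label{lem:isog}
Let $Z$ be a smooth quasi-projective variety over $K$ with an action of $E_K\rtimes\mu$ and let $k\geqslant 1$. Suppose that $Z':=Z/E[k]$ is smooth and that $\mu$ acts freely on $Z'$. If $Z'/\mu$ has constant Chow groups, then $Q_L(Z/\mu)$ is killed by a power of $k$ for every $L$.
\end{lemma}
\begin{proof}
Put $U:=Z/\mu$ and $U':=Z'/\mu$. The morphism $\varphi\colon U\to U'$ is finite and surjective. It is flat, because both varieties are smooth. The projection and the action define smooth projective morphisms
$$
p,q\;:\;(E_K\times Z)/\mu\longrightarrow U\,.
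$$
A $\mu$-invariant divisor $\Theta$ on $E$ gives a divisor $\widetilde\Theta:=(\Theta\times Z)/\mu$ and an operator
$$
T_\Theta\;:\;CH(U)\longrightarrow CH(U)\,,\qquad x\longmapsto q_*(\widetilde\Theta\cdot p^*x)\,.
$$
The operator $T_{[0]}$ is the identity. We also have $T_{E[k]}=\varphi^*\varphi_*$ up to multiplication by the order $e$ of the kernel of the action of $E[k]$ on $Z$, that is, $T_{E[k]}=e\,\varphi^*\varphi_*$. This holds already for cycles. Indeed, after the \'etale pull-back to $Z$, both sides become the sum of the translations by all points of $E[k]$, see~\cite[Ex.\,1.7.6]{Ful}.

The sum of all points of $E[k]$ is zero. So $\Theta:=E[k]-k^2[0]$ is the divisor of a rational function, on which $\mu$ acts by a character. It follows that $\cO(\widetilde\Theta)$ is the line bundle associated with a character of $\mu$ and the $\mu$-torsor $E_K\times Z$. Let $\lambda$ be the line bundle on $U$ associated with the same character and the $\mu$-torsor $Z$. Then
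$$
\cO(\widetilde\Theta)\simeq p^*\lambda\simeq q^*\lambda\,.
$$
By the projection formula, $T_\Theta$ is the product of the commuting operators $q_*p^*$ and $c_1(\lambda)$. Hence it is nilpotent. We have shown that
$$
e\,\varphi^*\varphi_*=k^2+T_\Theta\,.
$$
All these operators commute with extension of scalars, so they act on $Q_L(U)$. There the left hand side is zero, since it factors through $Q_L(U')=0$. Thus multiplication by $k^2$ is nilpotent on $Q_L(U)$.
\end{proof}

\begin{prop}\label{prop:lef}
Every variety $X=X(d;M_1,\ldots,M_{n-1})$ is of Lefschetz type.
\end{prop}
\begin{proof}
Let $Z\subset Y$ be the complement of the corner fibres and put $U:=Z/\mu$. The quotient of a corner fibre by $\mu$ is $\PP^1$. So $X\smallsetminus U$ is stratified by tori and by open subsets of $\PP^1$. By Proposition~\ref{prop:totaro} and Lemma~\ref{lem:formal}, it is enough to prove that $U$ has constant Chow groups.

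Choose a multiplicity $m$, say $m\in M_1$, and put $k:=N/m$. Since $E[N]=E[k]\times E[m]$, we have
$$
Y/E[k]\simeq W\times(\PP^1)^{n-2}\,,\qquad W:=\big(E/E[k]\times C_{\{m\}}\big)/E[m]\,.
$$
Identify $E/E[k]$ with $E$ through multiplication by $k$. Then $W$ is the surface $Y$ constructed from the single set $\{m\}$ and the point $k\tau_m$. In particular, $W$ is smooth and $W/\mu$ is rational by Corollary~\ref{cor:kappa}$(i)$.

Put $U':=(Z/E[k])/\mu$. We check that $U'$ has constant Chow groups by cutting it along the values of $a_1$.

Let $W^\circ\subset W$ be the preimage of $\Gm\subset\PP^1$. The group $\mu$ acts freely on $W^\circ$, and $W^\circ/\mu$ is an open subset of a smooth projective rational surface. As $\mu$ acts linearly on each factor $\PP^1$, the part of $U'$ with $a_1\ne0,\infty$ is a tower of projectivized vector bundles over $W^\circ/\mu$. Hence this part has constant Chow groups.

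The rest of $U'$ is stratified by varieties $(F\times\Gm^j)/\mu$ with $j\geqslant 1$. Here $F$ is a corner fibre of $W$ and $\mu$ acts on $\Gm^j$ by scalars. Such a stratum maps to $F/\mu\simeq\PP^1$. Away from the branch points of $F\to\PP^1$, it is a $\Gm^j$-torsor. Its reduced fibres over the branch points are tori. So these strata have constant Chow groups, and therefore so does $U'$.

By Lemma~\ref{lem:isog}, the group $Q_L(U)$ is killed by a power of $N/m$. This holds for every multiplicity $m$. The multiplicities are pairwise coprime, so no prime divides all the numbers $N/m$. Hence $Q_L(U)=0$.
\end{proof}

\begin{remark}
The varieties $X$ can have infinite fundamental groups. The morphism $a_1^d\colon X\to\PP^1$ has connected fibres, and its fibre over $t_m$ has multiplicity $m$ for $m\in M_1$. So $\pi_1(X)$ surjects onto the corresponding orbifold fundamental group. For the threefold $X(2;\{2,3,7\},\{5,11\})$, this is the hyperbolic triangle group of type $(2,3,7)$.
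\end{remark}

\section{Raising the dimension}\label{sec:raise}

It remains to obtain the Kodaira dimensions $0,\ldots,n-3$ for $n\geqslant 4$. We do this by twisting the threefold $X(6;\{2\},\{3\})$ with hyperelliptic curves. This requires control of its quadratic twists over arbitrary fields.

\medskip

Let $\sigma$ be an involution of a quasi-projective complex variety $V$. For a field $K\supset\C$ and $c\in K^*$, let $V^c$ be the quotient of $V\times\Spec K[x]/(x^2-c)$ by the involution that acts by $\sigma$ and by $x\mapsto-x$. This is a form of $V$ over $K$. If $\sigma$ is given by an element of a torus that acts on $V$, then $V^c\simeq V_K$ by Hilbert's Theorem~90.

We call a pair $(V,\sigma)$ with $V$ smooth and projective {\it good} if the following two conditions hold:
\begin{itemize}
\item[(a)] the fixed locus of $\sigma$ is a divisor whose components are of Lefschetz type;
\item[(b)] for all $K$ and $c$, the variety $V^c$ is of Lefschetz type over $K$.
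\end{itemize}
Taking $c=1$, we see that $V$ itself is then of Lefschetz type.

\begin{lemma}\label{lem:family}
Let $B\subset\PP^1_K$ be a non-empty open subset and let $g\colon\mathcal V\to B$ be a smooth projective morphism whose generic fibre is of Lefschetz type. Then $\mathcal V$ has constant Chow groups.
\end{lemma}
\begin{proof}
The class of the diagonal of the generic fibre has the form $\sum_i\xi_i\times\eta_i$. Extend $\xi_i$ and $\eta_i$ to classes on $\mathcal V$. The difference between the relative diagonal and $\sum_i\xi_i\times_B\eta_i$ is supported on finitely many fibres. Fibres have trivial normal bundles, so this difference restricts to zero over every point of $B_L$. Therefore the Chow groups of every fibre of $g_L$ are generated by the restrictions of the $\eta_i$.

By the localization sequence, $CH(\mathcal V_L)$ is generated by the classes $\eta_i$ and $\eta_i\cdot g^*[b]$, where $b$ runs over the closed points of $B_L$. These classes come from $K$, because $\Pic(B)\to\Pic(B_L)$ is surjective.
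\end{proof}

\begin{lemma}\label{lem:quot}
If $(V,\sigma)$ is good, then the smooth variety $V/\sigma$ is of Lefschetz type.
\end{lemma}
\begin{proof}
Let $D$ be the fixed divisor and let $\sigma$ act on $\Gm$ by $-1$. The generic fibre of $(V\times\Gm)/\sigma\to\Gm/\sigma$ is a twist of $V$. By Lemma~\ref{lem:family}, the total space has constant Chow groups. It contains a $\Gm$-torsor over $(V\smallsetminus D)/\sigma$ as an open subset. By Lemma~\ref{lem:formal}$(ii)$, the variety $(V\smallsetminus D)/\sigma$ has constant Chow groups. Its complement in $V/\sigma$ is $D$, and we apply Lemma~\ref{lem:formal}$(i)$ and Proposition~\ref{prop:totaro}.
\end{proof}

\begin{prop}\label{prop:step}
Let $(V,\sigma)$ be a good pair and let $\varepsilon\in\{0,1\}$. Then there is a good pair $(V',\sigma')$ with $\dim V'=\dim V+1$ and $\kappa(V')=\kappa(V)+\varepsilon$.
\end{prop}
\begin{proof}
Let $H$ be the smooth projective curve $y^2=P(s)$, where $P$ is a squarefree polynomial of degree $4+2\varepsilon$. Then $\kappa(H)=\varepsilon$. Let $\iota$ be the involution $y\mapsto-y$, let $R\subset H$ be its fixed locus, and let $D\subset V$ be the fixed divisor of $\sigma$. Put
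$$
V':={\rm Bl}_{D\times R}(V\times H)/(\sigma\times\iota)
$$
and let $\sigma'$ be induced by $\sigma\times{\rm id}$. The quotient $(V\times H)/(\sigma\times\iota)$ has transversal $A_1$-singularities, and $V'$ is its crepant resolution. So the canonical ring of $V'$ is the ring of invariants in the canonical ring of $V\times H$. This gives $\kappa(V')=\kappa(V)+\varepsilon$.

The fixed locus of $\sigma'$ is the disjoint union of the images of the strict transforms of $D\times H$ and $V\times R$. These are the divisors $D\times\PP^1$ and $(V/\sigma)\times R$. By Lemma~\ref{lem:quot}, condition (a) holds.

To check (b), consider the morphism $s\colon (V')^c\to\PP^1_K$. It is smooth away from the roots of $P$, and its generic fibre is $V^{cP(s)}$ over $K(s)$. By Lemma~\ref{lem:family}, the complement of the singular fibres has constant Chow groups. A reduced singular fibre of $V'\to\PP^1$ is the union of $V/\sigma$ and $\PP_D(N_{D/V}\oplus\cO)$. The involution $\sigma'$ acts trivially on the first part and through $\Gm$ on the second. So twisting does not change either part, and both have constant Chow groups. We conclude by Lemma~\ref{lem:formal}$(i)$ and Proposition~\ref{prop:totaro}.
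\end{proof}

\begin{prop}\label{prop:base}
There is a good pair $(V,\sigma)$ with $\dim V=3$ and $\kappa(V)=0$.
\end{prop}
\begin{proof}
Take $X=X(6;\{2\},\{3\})$, which has Kodaira dimension zero by Corollary~\ref{cor:kappa}$(ii)$. Here $Y=(E\times C_1\times C_2)/E[6]$, and the Galois group of $C_1$ is $E[2]\rtimes\mu$. The element $-1\in\mu$ is central in this group. Letting it act on $C_1$ alone, we obtain an involution $\sigma$ of $Y$. It commutes with $E\rtimes\mu$ and covers $(a_1,a_2)\mapsto(-a_1,a_2)$.

If $\zeta$ generates $\mu$, then $1-\zeta$ is an automorphism of $E$. Hence each fibre of $C_l$ over $a_l=0$ or $a_l=\infty$ contains a $\mu$-fixed point. For $l=1$, the group $E[2]$ is transitive on this fibre and commutes with $-1$, so $-1$ fixes the whole fibre. Thus $\sigma$ fixes the surfaces $a_1=0$ and $a_1=\infty$ in $Y$ pointwise. In particular, it fixes the corner fibres pointwise. Also, $\sigma$ is diagonal in the local coordinates chosen in Section~\ref{sec:constr}. So it lifts to $X$ and acts by a translation on every torus of the exceptional locus.

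\medskip

We first show that $X^c$ has constant Chow groups, following the proof of Proposition~\ref{prop:lef}. By what was just said, twisting does not change the strata of $X\smallsetminus U$. The group $E_K\rtimes\mu$ acts on $Z^c$, so Lemma~\ref{lem:isog} applies to $Z^c$. It remains to check that $(U')^c$ has constant Chow groups for $m=2$ and for $m=3$.

For $m=3$, we have $Y/E[2]\simeq\PP^1\times W$, and $\sigma$ acts through the action of $\Gm$ on the first factor. This action descends to $U'$, so $(U')^c\simeq U'_K$.

For $m=2$, we have $Y/E[3]\simeq W\times\PP^1$. Now $\sigma$ acts on $W$ and fixes its corner fibres pointwise. The stratification in the proof of Proposition~\ref{prop:lef} applies once we know that $(W^\circ/\mu)^c$ has constant Chow groups. Let $S$ be the toric resolution of $W/\mu$, which is a rational surface. The involution $\sigma$ preserves every exceptional curve, and it acts trivially on $H^2(W,\Q)$ by~\eqref{eq:cohom}. So it acts trivially on $\Pic(S)$. It also has fixed points on $S$. Hence $S^c$ satisfies the assumptions of Lemma~\ref{lem:formal}$(iii)$, and its open subset $(W^\circ/\mu)^c$ has constant Chow groups.

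\medskip

Next we show that all components of the fixed locus of $\sigma$ on $X$ are rational. Those in the exceptional locus are closures of tori. The others come from the fixed loci of the elements $\sigma\zeta$ on $Y$, where $\zeta\in\mu$. The element $\sigma\zeta$ covers $(a_1,a_2)\mapsto(-\zeta a_1,\zeta a_2)$.

If $\zeta\ne\pm1$, its fixed points lie in the corner fibres. There it acts as $\zeta$, so they are finite in number.

If $\zeta=1$, we get the surfaces $a_1=0$ and $a_1=\infty$. A $\mu$-fixed point of $C_1$ identifies each of them $\mu$-equivariantly with $(E\times C_2)/E[3]$. Their quotients by $\mu$ are rational by Corollary~\ref{cor:kappa}$(i)$.

If $\zeta=-1$, the fixed points lie on the surfaces $a_2=0$ and $a_2=\infty$. Each of them is identified in the same way with $(E\times C_1)/E[2]$, and $\sigma\zeta$ acts on it by $(z,x)\mapsto(-z,x)$. The fixed locus consists of finitely many points and the image of $\{0\}\times C_1$. The image of this curve in $Y/\mu$ is dominated by $C_1/\{\pm1\}$. The latter is a Galois covering of the line with coordinate $a_1^2$, with group $E[2]$ and three branch points. By the Riemann--Hurwitz formula, its components are rational.

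\medskip

Smooth projective rational varieties of dimension at most two are of Lefschetz type. Let $V$ be the blow-up of $X$ along the isolated fixed points and the fixed curves of $\sigma$. The fixed locus of $\sigma$ on $V$ consists of the fixed surfaces of $X$ and the new exceptional divisors, so (a) holds. The variety $V^c$ is the blow-up of $X^c$ along the scalar extensions of the same centres. So (b) follows from Proposition~\ref{prop:totaro} and the blow-up formula.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
For $\kappa=n-2$ and $\kappa=n-1$, take the varieties in Corollary~\ref{cor:kappa}$(iii)$ and $(iv)$. They are of Lefschetz type by Proposition~\ref{prop:lef}. For $0\leqslant\kappa\leqslant n-3$, start with the pair from Proposition~\ref{prop:base}. Apply Proposition~\ref{prop:step} to it $\kappa$ times with $\varepsilon=1$ and $n-3-\kappa$ times with $\varepsilon=0$.

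Finally, consider the threefold $X=X(2;\{2,3\},\{5,7\})$, which has Kodaira dimension two. The element $-1$ has four fixed points in each of the four corner fibres. So $Y/\mu$ has sixteen singular points of type $\frac12(1,1,1)$, and we resolve each of them by a single blow-up with exceptional divisor $\PP^2$. By~\eqref{eq:cohom}, the space $H^2(Y,\Q)^\mu$ has dimension three. Hence $b_2(X)=3+16=19$. This is the Picard number of $X$, because $X$ is of Lefschetz type.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ACP}
A.\,Auel, J.-L.\,Colliot-Th\'el\`ene, R.\,Parimala, {\it Universal unramified cohomology of cubic fourfolds containing a plane}, in: Brauer groups and obstruction problems, Progr. Math. {\bf 320} (2017), 29--55.

\bibitem{Bar}
R.\,Barlow, {\it Rational equivalence of zero cycles for some more surfaces with $p_g=0$}, Invent. Math. {\bf 79} (1985), 303--308.

\bibitem{BKL}
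S.\,Bloch, A.\,Kas, D.\,Lieberman, {\it Zero cycles on surfaces with $p_g=0$}, Compositio Math. {\bf 33} (1976), 135--145.

\bibitem{CH}
S.\,Cynk, K.\,Hulek, {\it Higher-dimensional modular Calabi--Yau manifolds}, Canad. Math. Bull. {\bf 50} (2007), 486--503.

\bibitem{Dol}
I.\,Dolgachev, {\it Algebraic surfaces with $q=p_g=0$}, in: Algebraic surfaces (C.I.M.E., 1977), Liguori, 1981, 97--215.

\bibitem{Ful}
W.\,Fulton, {\it Intersection theory}, 2nd ed., Springer, 1998.

\bibitem{GO}
S.\,Gorchinskiy, D.\,Orlov, {\it Geometric phantom categories}, Publ. Math. IH\'ES {\bf 117} (2013), 329--349.

\bibitem{LZZ}
X.\,Lin, N.\,Zhang, S.\,Zhang, {\it Stably irrational varieties with full exceptional collections}, arXiv:2612.20802.

\bibitem{Miy}
Y.\,Miyaoka, {\it The Chern classes and Kodaira dimension of a minimal variety}, in: Algebraic geometry, Sendai, 1985, Adv. Stud. Pure Math. {\bf 10} (1987), 449--476.

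\bibitem{Reid}
M.\,Reid, {\it Young person's guide to canonical singularities}, Proc. Sympos. Pure Math. {\bf 46}, Part 1 (1987), 345--414.

\bibitem{Sos}
P.\,Sosna, {\it Some remarks on phantom categories and motives}, Bull. Belg. Math. Soc. Simon Stevin {\bf 27} (2020), 337--352.

\bibitem{Tai}
Y.-S.\,Tai, {\it On the Kodaira dimension of the moduli space of abelian varieties}, Invent. Math. {\bf 68} (1982), 425--439.

\bibitem{Tot}
B.\,Totaro, {\it The motive of a classifying space}, Geom. Topol. {\bf 20} (2016), 2079--2133.

\end{thebibliography}

\end{document}
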